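# Menger curvature and random chains

Claude

*Autonomous unpublished manuscript*

## Introduction

We begin with the notation needed to state the result. The *Menger curvature* $c(x,y,z)$ of three points of $\mathbb R^n$ is the reciprocal of the radius of the circle through them, and is $0$ if they are collinear. Write $L_{y,z}$ for the line through $y$ and $z$, and $\alpha$ for the angle of the triangle at $x$. For distinct points, the law of sines reads

$$c(x,y,z)=\frac{2\sin\alpha}{|y-z|}=\frac{2\,d(x,L_{y,z})}{|x-y|\,|x-z|}. \tag{0.1}$$

For a Borel measure $\mu$, put

$$c^2(\mu)=\iiint c^2(x,y,z)\,d\mu(x)\,d\mu(y)\,d\mu(z).$$

When $\mu$ is the Hausdorff measure $\mathcal H^1$ restricted to a Borel set $E$, we write $c^2(E)$. We call $E$ *rectifiable* if countably many Lipschitz images of $\mathbb R$ cover $\mathcal H^1$-almost all of it. This paper gives a short proof of the theorem of David and Léger.

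**Theorem 0.1.** *Let $E\subset\mathbb R^n$ be a Borel set with $\mathcal H^1(E)<\infty$ and $c^2(E)<\infty$. Then $E$ is rectifiable.*

The theorem owes its importance to analytic capacity. Mattila, Melnikov and Verdera [9] used curvature to prove Vitushkin's conjecture for Ahlfors-regular sets. Theorem 0.1 is the geometric part of David's proof [2] for all compact sets of finite length.

David's proof of Theorem 0.1 was not published. Hahlomaa [5] later carried out its multiscale construction of curves in metric spaces. The first published proof is Léger's [7]. It adapts the corona construction of David and Semmes [3], and uses $\beta$ numbers, a stopping time region, a Whitney extension and Calderón's formula. Meurer [10] extended that method to higher-dimensional sets. Tolsa [11] gave a different proof in the plane, and there is a textbook treatment in [12]. The common difficulty is that no lower bound is available for the mass of a ball.

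The proof below uses none of the tools just listed, and it has no decomposition into scales. We order $\mathbb R^n$ by a cone, so that chains are subsets of Lipschitz graphs. We then draw independent random points and keep a point whenever it fits between two consecutive points already kept. Two consecutive points have a *value*: the mass lying between them minus a price for length and tilt, truncated at zero. The expected loss of value over the whole process is at most a constant times $c^2(\mu)$, and the value that remains is a lower bound for the mass of the final graph. Regions of low density have value zero, so they need no separate argument.

Apart from basic measure theory and probability, we quote only the upper density bound (1.1). We also recover Léger's quantitative statement [7, Proposition 1.2], with constants independent of $n$. The argument relies on an order, so it concerns one-dimensional sets only.

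Several ingredients are borrowed. The reduction in Section 1 is Léger's, with a shorter covering argument. Inserting vertices into a polygon at a cost quadratic in the angle is the idea of Jones' traveling salesman theorem [6]; David and Hahlomaa combined it with curvature. Charging the mass of low-density regions to length occurs in [5] and [7]. The counting in Lemma 3.1 is the standard way to analyze randomized incremental algorithms [1], [4]. As far as I know, the random chain and its value function have not been used for this problem before.

## 1. Reduction to small curvature

We deduce Theorem 0.1 from two propositions. The first extracts a piece of $E$ with linear growth and small curvature. The second, proved in Sections 2–4, places most of such a piece on a Lipschitz graph.

Balls are closed unless we say otherwise. We use the following classical fact [8, Theorem 6.2]: if $E$ is Borel and $\mathcal H^1(E)<\infty$, then

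$$\limsup_{r\to0}\frac{\mathcal H^1(E\cap B(x,r))}{2r}\le1\qquad\text{for $\mathcal H^1$-almost every }x\in E. \tag{1.1}$$

**Proposition 1.1.** *Let $E$ be Borel, with $0<\mathcal H^1(E)<\infty$ and $c^2(E)<\infty$, and let $\eta>0$. There is a Borel set $F\subset E$ such that $\ell=\mathcal H^1(F)>0$ and*

(i) $\operatorname{diam}F\le3\ell$,

(ii) $\mathcal H^1(A)\le3\operatorname{diam}A$ *for every Borel set $A\subset F$,*

(iii) $c^2(F)\le\eta\ell$.

*Proof.* By (1.1), there are $r_0>0$ and a Borel set $E'\subset E$ of positive measure such that $\mathcal H^1(E\cap B(x,r))\le3r$ whenever $x\in E'$ and $0<r\le r_0$. Thus (ii) holds for any $F\subset E'$ of diameter at most $r_0$.

By dominated convergence, choose $0<\tau\le r_0$ so small that the triples of diameter at most $\tau$ contribute at most $\eta\mathcal H^1(E')/3$ to $c^2(E)$. By the definition of $\mathcal H^1$, we can partition $E'$ into countably many Borel sets $F_i$ of diameter at most $\tau$ with $\sum_i\operatorname{diam}F_i<2\mathcal H^1(E')$. Then

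$$\sum_i\Big(\operatorname{diam}F_i+\frac3\eta\,c^2(F_i)\Big)<3\mathcal H^1(E')=\sum_i3\mathcal H^1(F_i).$$

For some $i$, the term on the left is strictly smaller than the term on the right. Take $F=F_i$. □

By a *1-Lipschitz graph* we mean the graph of a 1-Lipschitz map from a line through the origin to its orthogonal complement.

**Proposition 1.2.** *Let $R\ge1$ and $0<\varepsilon<1$. There is $\eta=\eta(R,\varepsilon)>0$ with the following property. If $\mu$ is a Borel probability measure on $\mathbb R^n$ such that*

(i) *the support of $\mu$ has diameter at most $R$,*

(ii) $\mu(A)\le\operatorname{diam}A$ *for every Borel set $A$,*

(iii) $c^2(\mu)\le\eta$,

*then $\mu(\Gamma)\ge1-3\varepsilon$ for some 1-Lipschitz graph $\Gamma$.*

*Proof of Theorem 0.1.* Among countable unions $G$ of Lipschitz images of $\mathbb R$, choose one maximizing $\mathcal H^1(E\cap G)$. The maximum is attained, by taking the union of a maximizing sequence. Then $E\setminus G$ meets every Lipschitz image of $\mathbb R$ in a null set.

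Suppose that $\mathcal H^1(E\setminus G)>0$. Apply Proposition 1.1 to $E\setminus G$ with $\eta=\eta(9,\frac14)$. Let $\mu$ be the image of $\ell^{-1}\mathcal H^1|_F$ under the dilation $x\mapsto3x/\ell$. It satisfies (i) and (ii) of Proposition 1.2 with $R=9$, and

$$c^2(\mu)=\ell^{-3}(\ell/3)^2c^2(F)\le\eta .$$

So some Lipschitz graph meets $F$ in positive measure, which is a contradiction. □

*Remark 1.3.* In [7, Proposition 1.2], a measure $\nu$ of mass $M\ge1$ is carried by $B(0,2)$ and satisfies $\nu(B)\le C_0\operatorname{diam}B$ for all balls, where $C_0\ge10$. Dividing $\nu$ by $M$ and dilating by $2C_0/M$ gives a measure satisfying (i) and (ii) with $R=8C_0$, whose curvature is $c^2(\nu)/(4C_0^2M)\le c^2(\nu)$. Taking $\varepsilon=1/300$ gives that proposition.

For the rest of the paper, $R$ and $\varepsilon$ are fixed, $\mu$ satisfies (i) and (ii) of Proposition 1.2, and

$$\delta=\varepsilon/R<1 .$$

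By (ii), $\mu$ has no atoms.

## 2. The value of an interval

Fix a unit vector $e$.

*Definition 2.1.* Write $x\preceq y$ if $\langle y-x,e\rangle\ge|y-x|/\sqrt2$. This is a partial order on $\mathbb R^n$. For $x\preceq y$, define the *interval* and its mass by

$$I(x,y)=\{z:x\preceq z\preceq y\},\qquad m(x,y)=\mu(I(x,y)).$$

If $z\in I(x,y)$, then $z-x$ and $y-z$ both lie in the cone of half-angle $45^\circ$ about $e$, so $\langle z-x,y-z\rangle\ge0$. Hence $I(x,y)$ is contained in the ball having the segment $[x,y]$ as a diameter. In particular,

$$m(x,y)\le\operatorname{diam}I(x,y)\le|x-y|. \tag{2.1}$$

*Definition 2.2.* For $x\preceq y$, the *price* and the *value* of $(x,y)$ are

$$p(x,y)=\delta|y-x|+8\big(|y-x|-\langle y-x,e\rangle\big),\qquad v(x,y)=\big(m(x,y)-p(x,y)\big)_+ .$$

Let $\theta$ be the angle between $y-x$ and $e$. If $v(x,y)>0$, then (2.1) gives $8(1-\cos\theta)<1$, so $\cos\theta>7/8>\sqrt3/2$. Therefore

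$$v(x,y)>0\quad\Longrightarrow\quad m(x,y)>\delta|x-y|\ \text{ and }\ \theta<30^\circ. \tag{2.2}$$

We need to bound the value lost when an interval is split at one of its points. For $x\ne y$, put

$$T(x,y)=\big\{(z,w):z\ne w,\ \ \max(|x-z|,|x-w|)\le|x-y|\le8\,d(x,L_{z,w})\big\},$$

$$g(x,y)=(\mu\times\mu)(T(x,y)),$$

$$h(x,y)=5|x-y|^3\int c^2(x,y,z)\,d\mu(z)+g(x,y)+g(y,x).$$

Note that $h$ does not depend on $e$.

**Lemma 2.3.** *If $x\preceq y$ and $v(x,y)>0$, then*

$$\int_{I(x,y)}\big(v(x,y)-v(x,z)-v(z,y)\big)_+\,d\mu(z)\le h(x,y).$$

*Proof.* Let $z\in I(x,y)\setminus\{x,y\}$. We have $v\ge m-p$, with equality at $(x,y)$. So

$$v(x,y)-v(x,z)-v(z,y)\le\big[p(x,z)+p(z,y)-p(x,y)\big]+\big[m(x,y)-m(x,z)-m(z,y)\big].$$

We bound each bracket by a nonnegative quantity.

*The price.* The terms containing $e$ cancel, so the first bracket equals $(8+\delta)(|x-z|+|z-y|-|x-y|)$. Let $\alpha,\beta\in[0,90^\circ]$ be the angles of the triangle $xyz$ at $x$ and $y$. By (0.1) and (2.1), both have sine at most $\frac12c(x,y,z)|x-y|$. Since $1-\cos\le\sin^2$ on $[0,90^\circ]$,

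$$|x-z|+|z-y|-|x-y|=|x-z|(1-\cos\alpha)+|z-y|(1-\cos\beta)\le\tfrac12c^2(x,y,z)|x-y|^3 .$$

The first bracket is therefore at most $5c^2(x,y,z)|x-y|^3$.

*The mass.* A point of $I(x,y)$ that is comparable with $z$ belongs to $I(x,z)\cup I(z,y)$. So the second bracket is at most the measure of the set of $w\in I(x,y)$ that are not comparable with $z$.

For such a $w$, the line $L_{z,w}$ makes an angle greater than $45^\circ$ with $\mathbb Re$. By (2.2), it makes an angle greater than $15^\circ$ with $L_{x,y}$. Projecting orthogonally along $L_{z,w}$, we get

$$d(x,L_{z,w})+d(y,L_{z,w})\ge|x-y|\sin15^\circ\ge\tfrac14|x-y| .$$

One of these two distances is at least $|x-y|/8$. Together with (2.1), this shows that $(z,w)\in T(x,y)\cup T(y,x)$.

Integrating the two bounds in $z$ proves the lemma. □

**Lemma 2.4.** *We have*

$$\iint\frac{h(x,y)}{|x-y|^3}\,d\mu(x)\,d\mu(y)\le69\,c^2(\mu).$$

*Proof.* The first term of $h$ contributes $5c^2(\mu)$. To treat $g$, fix distinct points $x,z,w$, and put $s=d(x,L_{z,w})$ and $\rho=\max(|x-z|,|x-w|)$. The condition $(z,w)\in T(x,y)$ says that $\rho\le|x-y|\le8s$. If any $y$ satisfies it, then $\rho\le8s$, and

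$$\int_{\{y:\ \rho\le|x-y|\le8s\}}\frac{d\mu(y)}{|x-y|^3}\le\frac{\mu(B(x,8s))}{\rho^3}\le\frac{16s}{\rho^3}\le32\Big(\frac{2s}{\rho^2}\Big)^2\le32\,c^2(x,z,w),$$

where the last step is (0.1). By Fubini's theorem, each of $g(x,y)$ and $g(y,x)$ contributes at most $32c^2(\mu)$. □

## 3. Construction of the random chain

Let $X_1,X_2,\dots$ be independent random points with law $\mu$. Almost surely they are distinct and lie in the support of $\mu$, and we work on this event. We use the definitions of Section 2 with

$$e=\frac{X_2-X_1}{|X_2-X_1|}.$$

A *chain* is a set that is totally ordered by $\preceq$. A *link* of a finite chain is a pair $(x,y)$ of consecutive elements with $x\preceq y$. The intervals of two different links can meet only at a point of the chain.

We define chains $S_2\subset S_3\subset\cdots$, starting from $S_2=\{X_1,X_2\}$. Given $S_k$, let $U_k$ be the union of the intervals $I(x,y)$ over the links of $S_k$.

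- If $X_{k+1}\notin U_k$, set $S_{k+1}=S_k$.
- If $X_{k+1}\in U_k$, set $S_{k+1}=S_k\cup\{X_{k+1}\}$.

In the second case, $X_{k+1}$ lies in $I(x,y)$ for exactly one link $(x,y)$. The set $S_{k+1}$ is again a chain, in which this link is replaced by $(x,X_{k+1})$ and $(X_{k+1},y)$. By transitivity, $U_{k+1}\subset U_k$.

Define the value of the chain and the total loss of value by

$$V_k=\sum_{(x,y)\text{ link of }S_k}v(x,y),\qquad W=\sum_{k\ge2}(V_k-V_{k+1})_+ .$$

**Lemma 3.1.** *We have $\mathbb E\,W\le1380\,\delta^{-3}c^2(\mu)$.*

*Proof.* For distinct $i,j\le k$, let $Q_{ijk}$ be the event that $(X_i,X_j)$ is a link of $S_k$ with positive value. Splitting a link of value zero cannot decrease $V_k$. Since $X_{k+1}$ has law $\mu$ and is independent of $X_1,\dots,X_k$, Lemma 2.3 gives

$$\mathbb E\,(V_k-V_{k+1})_+\le\sum_{i,j\le k,\ i\ne j}\mathbb E\big[h(X_i,X_j)\,\mathbf 1_{Q_{ijk}}\big]. \tag{3.1}$$

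On $Q_{ijk}$, no point $X_l$ with $l\le k$ and $l\notin\{1,2,i,j\}$ lies in $I(X_i,X_j)$. Indeed, such a point would belong to $U_k\subset U_{l-1}$. It would then have been added to the chain at step $l$, and $X_i,X_j$ would not be consecutive in $S_k$.

Now condition on $X_1,X_2,X_i,X_j$, where $i$ or $j$ may equal $1$ or $2$. This fixes the order, the interval $I(X_i,X_j)$ and its value. Put $t=\delta|X_i-X_j|$, so that $0<t<1$. By (2.2), $Q_{ijk}$ can occur only if the interval has mass greater than $t$. There are at least $(k-4)_+$ other points among $X_1,\dots,X_k$. They are still independent with law $\mu$, and all of them must miss the interval. Hence

$$\mathbb P(Q_{ijk}\mid X_1,X_2,X_i,X_j)\le(1-t)^{(k-4)_+}.$$

The function $h$ does not depend on $e$, and $(X_i,X_j)$ has law $\mu\times\mu$. Summing (3.1) over $k$, we obtain

$$\mathbb E\,W\le\iint h(x,y)\sum_{k\ge2}k(k-1)\big(1-\delta|x-y|\big)^{(k-4)_+}\,d\mu(x)\,d\mu(y).$$

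For $0<t<1$, the inequality $(q+4)(q+3)\le6(q+2)(q+1)$ for $q\ge0$ gives

$$\sum_{k\ge2}k(k-1)(1-t)^{(k-4)_+}\le8+6\sum_{q\ge0}(q+2)(q+1)(1-t)^q=8+\frac{12}{t^3}\le\frac{20}{t^3}.$$

Lemma 2.4 finishes the proof. □

**Lemma 3.2.** *Almost surely, there is a 1-Lipschitz graph $\Gamma$ with $\mu(\Gamma)\ge V_2-W$.*

*Proof.* Let $K$ be the closure of $\bigcup_kS_k$, and let $U=\bigcap_kU_k$. Let $\pi$ and $\pi^\perp$ be the orthogonal projections onto $\mathbb Re$ and $e^\perp$. Two points $x,y$ are comparable exactly when

$$|\pi^\perp(x-y)|\le|\pi(x-y)| .$$

This condition is closed, so it holds for all $x,y\in K$. Thus $K$ is the graph of a 1-Lipschitz map on the compact set $\pi(K)$. Extend this map affinely across the bounded gaps of $\pi(K)$ and by constants on the two remaining half-lines. This gives a 1-Lipschitz graph $\Gamma\supset K$.

The intervals forming $U_k$ overlap only in a finite set, so

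$$\mu(U_k)=\sum_{(x,y)\text{ link of }S_k}m(x,y)\ge V_k\ge V_2-W .$$

Hence $\mu(U)\ge V_2-W$. It remains to show that $\mu(U\setminus K)=0$ almost surely.

Fix an open ball $B$. The events

$$\{S_k\cap B=\emptyset\ \text{ and }\ X_{k+1}\in U_k\cap B\},\qquad k\ge2,$$

are pairwise disjoint, because the $k$th one forces $S_{k+1}$ to meet $B$. The probability of the $k$th event is

$$\mathbb E\big[\mathbf 1_{\{S_k\cap B=\emptyset\}}\,\mu(U_k\cap B)\big]\ge\mathbb E\big[\mathbf 1_{\{K\cap B=\emptyset\}}\,\mu(U\cap B)\big].$$

The right side does not depend on $k$, so it must be zero. Thus, almost surely, $\mu(U\cap B)=0$ for every open ball $B$ with rational center and radius that misses $K$. These balls cover $\mathbb R^n\setminus K$. □

## 4. The first link and the mass of the graph

Put $Y=m(X_1,X_2)$. By the choice of $e$, we have $p(X_1,X_2)=\delta|X_1-X_2|\le\varepsilon$, so

$$V_2\ge Y-\varepsilon. \tag{4.1}$$

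We show that $Y$ is close to $1$ with a probability that stays bounded below as $c^2(\mu)\to0$.

**Lemma 4.1.** *If $N\ge3$ is an integer and $N^3R^2c^2(\mu)\le3$, then $\mathbb E\,Y^{N-2}\ge N^{-2}$.*

*Proof.* For $a\ne b$, let $D(a,b)$ be the interval $I(a,b)$ formed with the direction $(b-a)/|b-a|$. Besides $a$ and $b$, it consists of the points $z$ for which the triangle $abz$ has angles at most $45^\circ$ at both $a$ and $b$. Thus $D(a,b)=D(b,a)$ and $Y=\mu(D(X_1,X_2))$.

By Markov's inequality, the probability that some triple among $X_1,\dots,X_N$ has curvature greater than $1/R$ is at most $\binom N3R^2c^2(\mu)\le\frac12$. Suppose that there is no such triple, and let $X_i,X_j$ be two of these $N$ points at maximal distance. For any other $X_l$ with $l\le N$, the side $[X_i,X_j]$ is a longest side of the triangle $X_iX_jX_l$. The angles at $X_i$ and $X_j$ are therefore less than $90^\circ$, and by (0.1) their sines are at most $\frac12$. So $X_l\in D(X_i,X_j)$.

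For each fixed pair $\{i,j\}$, the probability that the other $N-2$ points all lie in $D(X_i,X_j)$ equals $\mathbb E\,Y^{N-2}$. Hence $\binom N2\,\mathbb E\,Y^{N-2}\ge\frac12$. □

*Proof of Proposition 1.2.* Choose $N\ge3$ with $(1-\varepsilon)^{N-2}\le\frac12N^{-2}$, and set

$$\eta=\min\Big(\frac{3}{N^3R^2},\ \frac{\varepsilon^4}{3000\,N^2R^3}\Big).$$

Suppose that $c^2(\mu)\le\eta$. Since $0\le Y\le1$, Lemma 4.1 gives

$$\mathbb P(Y>1-\varepsilon)\ge\mathbb E\,Y^{N-2}-(1-\varepsilon)^{N-2}\ge\frac1{2N^2}.$$

Lemma 3.1 and Markov's inequality give

$$\mathbb P(W\ge\varepsilon)\le\frac{1380\,R^3\eta}{\varepsilon^4}<\frac1{2N^2}.$$

With positive probability, therefore, both $Y>1-\varepsilon$ and $W<\varepsilon$ hold. By Lemma 3.2 and (4.1), some such outcome provides a 1-Lipschitz graph $\Gamma$ with

$$\mu(\Gamma)\ge Y-\varepsilon-W\ge1-3\varepsilon .$$

This proves Proposition 1.2, and with it Theorem 0.1. □

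## References

[1] K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, Discrete Comput. Geom. **4** (1989), 387–421.

[2] G. David, Unrectifiable 1-sets have vanishing analytic capacity, Rev. Mat. Iberoamericana **14** (1998), 369–479.

[3] G. David and S. Semmes, *Singular Integrals and Rectifiable Sets in $\mathbb R^n$: Au-delà des graphes lipschitziens*, Astérisque **193**, 1991.

[4] L. J. Guibas, D. E. Knuth and M. Sharir, Randomized incremental construction of Delaunay and Voronoi diagrams, Algorithmica **7** (1992), 381–413.

[5] I. Hahlomaa, Menger curvature and rectifiability in metric spaces, Adv. Math. **219** (2008), 1894–1915; arXiv:1212.0700.

[6] P. W. Jones, Rectifiable sets and the traveling salesman problem, Invent. Math. **102** (1990), 1–15.

[7] J. C. Léger, Menger curvature and rectifiability, Ann. of Math. **149** (1999), 831–869.

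[8] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[9] P. Mattila, M. S. Melnikov and J. Verdera, The Cauchy integral, analytic capacity, and uniform rectifiability, Ann. of Math. **144** (1996), 127–136.

[10] M. Meurer, Integral Menger curvature and rectifiability of $n$-dimensional Borel sets in Euclidean $N$-space, Trans. Amer. Math. Soc. **370** (2018), 1185–1250.

[11] X. Tolsa, Finite curvature of arc length measure implies rectifiability: a new proof, Indiana Univ. Math. J. **54** (2005), 1075–1105.

[12] X. Tolsa, *Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calderón–Zygmund Theory*, Progress in Mathematics **307**, Birkhäuser, 2014.
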